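\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Uu}{\mathscr{U}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\pol}{\mathrm{pol}_{D,\mathrm{syn}}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\muEis}{\mu^{\mathrm{Eis}}_{D,(a,b)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
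\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gmf}{\widehat{\mathbb{G}}_m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Tate}{Tate}

\title[The syntomic elliptic polylogarithm via the Tate curve]{The syntomic elliptic polylogarithm via the Tate curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sprang expressed the syntomic elliptic polylogarithm over the ordinary locus of the modular curve through moment functions of Katz' two-variable Eisenstein measure. We give a short proof of his theorem, starting from the definition of the polylogarithm. The measure comes from a residue computation on the Tate curve, and the constants of integration are fixed by the unboundedness of the $p$-adic logarithm. Neither $p$-adic theta functions nor distribution relations for the Poincar\'e bundle are needed.
\end{abstract}

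\maketitle

\section{Introduction}

The elliptic polylogarithm of Beilinson and Levin \cite{BL} is one of the few motivic classes whose regulators can be written down, and it underlies several known cases of Beilinson's conjectures. For the $p$-adic versions of these conjectures the relevant regulator takes values in syntomic cohomology.

Bannai, Kobayashi and Tsuji \cite{BKT} computed the syntomic polylogarithm of a single elliptic curve with complex multiplication. Bannai and Kings \cite{BK} computed its restriction to torsion sections over the ordinary locus of the modular curve. Sprang \cite{Syn} then treated the universal curve over that locus. The purpose of this note is to give a simpler proof of his result.

\begin{thm*}[Sprang; see Theorem \ref{thm_main} and Proposition \ref{prop_compare}]
Over the ordinary locus, the class
\[
\pol\in\varprojlim_n H^1_{\mathrm{syn}}(\Uu_D,\Log^n(1))
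\]
is represented by a compatible system of pairs $(\rho_n,L_n^D)$, where $\rho_n$ is an overconvergent section of $\Log^n$ and $L_n^D$ is the $1$-form representing the de Rham polylogarithm. On the tube of a non-zero $N$-torsion section $t=t_{a,b}$ of the universal trivialized elliptic curve,
\[
\rho_n|_{]t[}(s)=\sum_{k+l\le n}(-1)^l\,l!\int_{\Zp^\times\times\Zp}y^kx^{-(l+1)}(1+s)^x\,\dd\muEis(x,y)\cdot\hat\omega^{[k,l]}.
\]
\end{thm*}

In a suitable basis, the system $(\rho_n)$ is a power series $r$ in two variables $X,Y$ whose coefficients are functions of $s$. By definition it satisfies an equation
\[
\Bigl((1+s)\frac{\partial}{\partial s}+Y\Bigr)r=(1-\phi)f,
\]
where $f$ describes the de Rham polylogarithm and $\phi$ is Frobenius. A proof has to supply the basis, the right-hand side and the constants of integration. In \cite{Syn} all three come from the Poincar\'e bundle. The basis is Norman's trivialization, and the connection in this basis is determined with the help of Dieudonn\'e theory. The right-hand side is computed by the theory of $p$-adic theta functions developed in \cite{EK}. The constants are fixed, as in \cite{BKT}, by a trace-zero condition, which is deduced from a distribution relation for the Kronecker section.

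We replace each of these steps by an elementary argument.
\begin{enumerate}
\item The basis is \emph{defined} by the differential equation it should satisfy. Its behaviour under Frobenius then follows from uniqueness (\S\ref{sec_split}).
\item The series $f$ is determined by its residues. On the Tate curve, Liouville's argument identifies it with the generating series of Katz' measure, and the effect of $\phi$ can be read off from that series (\S\ref{sec_measure}).
\item No trace condition is needed. Overconvergent sections are bounded on the tube, and the equation has only one bounded solution because $\log(1+s)$ is unbounded (\S\ref{sec_main}).
\end{enumerate}
Apart from the definition of $\pol$, this uses only the $q$-expansion principle and the unit root basis of de Rham cohomology. The Poincar\'e bundle appears only in \S\ref{sec_compare}. There we check that our forms, basis and measure are those of \cite{Syn}, and for this we quote the construction of $L_n^D$ from \cite{dR}.

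Several of the ideas are older. Solving the syntomic equation by dividing a measure by $x$ is the method of \cite{BK}, \cite{BKT} and \cite{Syn}, and its prototype is Coleman's formula for the $p$-adic polylogarithms \cite{Col}. Constructing elliptic polylogarithms by summation over $q^{\ZZ}$ goes back to Bloch \cite{Bl} and Levin \cite{Le}. That Kronecker's function describes the complex de Rham realization is known from \cite{LR}, \cite{BKT} and \cite{Sch}; we reprove the part that we need. Lemma \ref{lem_bounded} is a form of Katz' result that the unit root class becomes exact on the formal group \cite{K81}, and its proof is a variant of Dwork's lemma. Our contribution is the use of boundedness in (3), and the observation that together with (1) and (2) it gives the whole theorem.

\section{The logarithm sheaves and the polylogarithm class}

We recall the definitions, referring to \cite[Appendix]{BK} for rigid syntomic cohomology. Fix a prime $p$, an integer $N>3$ prime to $p$, and an integer $D>1$ prime to $Np$. (The condition $p\nmid D$ is implicit in \cite{Syn}, where $E[D]$ is required to be smooth over $\Zp$.) Let $M/\Zp$ be the ordinary locus of the open modular curve of level $\Gamma(N)$, that is, the complement of a lift of the supersingular divisor. Let $E/M$ be the universal curve. The scheme $U:=E\setminus E[D]$ is affine. Division by the canonical subgroup defines overconvergent Frobenius lifts $\phi$ on the $p$-adic completions of $M$, $E$ and $U$. We write $\Uu_D$ for the resulting syntomic datum on $U$. All sheaves below live on generic fibres.

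Let $\Hcal$ be the dual of $\HdR(E/M)$. The first logarithm sheaf is the extension of filtered overconvergent $F$-isocrystals
\[
0\to\Hcal_E\to\Log^1\to\Ocal_E\to0
\]
whose connecting map sends $1$ to $\id\in\Hcal\otimes\HdR(E/M)$, together with a splitting $\one_0$ along the zero section. We write $\nabla$, $F^\bullet$ and $\Phi$ for its connection, filtration and Frobenius. A local section of $\Log^1$ mapping to $1\in\Ocal_E$ will be called a \emph{lift}.

Pullback by $[m]$ multiplies the extension class by $m$. This gives the usual isomorphism \cite[\S1.2]{BL}
\[
\iota_m\colon\Log^1\xrightarrow{\ \sim\ }[m]^*\Log^1,
\]
which is multiplication by $m$ on $\Hcal_E$, is the identity on $\Ocal_E$, and respects $\nabla$, $F^\bullet$, $\Phi$ and $\one_0$. Over $E[m]$ we obtain the lift $\iota_m^{-1}(\one_0)$, which lies in $F^0$ and is fixed by $\Phi$. Its value at a torsion point $\tau$ is denoted by $\one_\tau$.

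Put $\Log^n:=\TSym^n\Log^1$ and $\Log:=\varprojlim\Log^n$. A lift $v$ defines a section $\exp(v):=(v^{\otimes n})_n$ of $\Log$. If $X,Y$ is a basis of $\Hcal$, the product of symmetric tensors makes $\Log$ a free $\Ocal[[X,Y]]$-module with generator $\exp(v)$, and
\[
\exp(v+h)=e^h\exp(v)\quad(h\in\Hcal_E),\qquad\nabla\exp(v)=\nabla v\cdot\exp(v).
\]
If $v$ and $X$ lie in $F^0$, then $F^0\Log=\Ocal[[X]]\exp(v)$.

\begin{defin}
The syntomic polylogarithm $\pol$ is the unique element of $\varprojlim_nH^1_{\mathrm{syn}}(\Uu_D,\Log^n(1))$ whose residue at $\tau\in E[D]$ is
\begin{equation}\label{eq_res}
(D^2\delta_{\tau,0}-1)\exp(\one_\tau).
\end{equation}
\end{defin}

Since $F^0(\Log^n(1))=0$, the complex defining syntomic cohomology vanishes in degree zero, and a class of degree one is the same as a cocycle. Explicitly \cite[Proposition A.16, Corollary A.17]{BK}, the $n$-th component of $\pol$ is given by a unique pair $(\rho_n,\xi_n)$ with
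\begin{equation}\label{eq_syn}
\nabla\rho_n=(1-p^{-1}\Phi)\,\xi_n.
\end{equation}
Here $\rho_n$ is an overconvergent section of $\Log^n$ on $\Uu_D$, and $\xi_n$ is a closed algebraic $1$-form with logarithmic poles and values in $F^0\Log^n$, which represents the underlying de Rham class. The factor $p^{-1}$ is the Tate twist. By uniqueness the pairs form a compatible system $(\rho,\xi)$, and $\xi$ has the residues \eqref{eq_res}.

From here until \S\ref{sec_compare}, differential forms and connections on $E$ are taken relative to $M$.

\section{Trivialized elliptic curves}

Let $V$ be Katz' ring of generalized $p$-adic modular forms of level $\Gamma(N)$. It is $p$-adically complete and $p$-torsion free, and it classifies elliptic curves with a level structure and an isomorphism $\hat E\cong\Gmf$. Fix $(a,b)\ne(0,0)$ in $(\ZZ/N\ZZ)^2$ and let $t$ be the corresponding torsion section. Over $V$, translation by $t$ and the trivialization give a coordinate $s$ on the tube $]t[$ and an invariant differential $\omega=\dd s/(1+s)$. The Frobenius lift acts on $V[[s]]$, with $\phi(V)\subseteq V$ and $\phi(1+s)=(1+s)^p$.

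\subsection{$q$-expansions}
Let $W=\Zp[\mu_N]$ and let $\Lambda$ be the $p$-adic completion of $W((q^{1/N}))$. Each level structure on $\Tate(q)=\mathbb{G}_m/q^{\ZZ}$ gives a $q$-expansion map $V\to\Lambda$. By a \emph{cusp} we mean such a level structure for which $t$ is a root of unity $\zeta$. Every geometric component of $M$ has a cusp in this sense: write $(a,b)$ as a multiple of the first vector of a basis of $(\ZZ/N\ZZ)^2$, and send this basis to $(\zeta_N,q^{1/N})$, where $\zeta_N$ runs through the primitive $N$-th roots of unity.

We use two standard facts; see \cite[Chapter V]{K76} and \cite[Appendix 2]{K73}.
\begin{enumerate}
\item[(K1)] An element of $V[1/p]$ lies in $V$ if its $q$-expansions at the cusps lie in $\Lambda$. It vanishes if they vanish.
\item[(K2)] There is a basis $\omega,\eta$ of $\HdR(E/V)$ on which Frobenius acts by $\omega\mapsto p\omega$ and $\eta\mapsto\eta$. On the Tate curve, $\omega=\dd z/z$ and $\eta$ is the Gauss--Manin derivative of $\omega$ along $q\,\dd/\dd q$.
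\end{enumerate}
The quotient of $\Tate(q)$ by $\mu_p$ is $\Tate(q^p)$, with quotient map $z\mapsto z^p$. So $\phi$ acts on $q$-expansions by raising $q^{1/N}$ and the $N$-th roots of unity to the $p$-th power.

\subsection{Bounded sections}
The ring of bounded functions on $]t[$ is
\[
R:=V[[s]][1/p]\subset V[1/p][[s]].
\]
As $t$ does not meet $E[D]$, Taylor expansion along $t$ is a homomorphism $\Ocal(U)\to V[[s]]$. We call a formal section of $\Log^n$ along $t$ \emph{bounded} if it lies in $\Gamma(U_{\Qp},\Log^n)\otimes_{\Ocal(U)}R$.

Since $V[[s]]$ is $p$-adically complete, Taylor expansion extends to the $p$-adic completion $\Ocal(U)^\wedge$. Overconvergent sections and the Frobenius structure are in particular defined over the affinoid algebra $\Ocal(U)^\wedge[1/p]$. Therefore
\begin{equation}\label{eq_bounded}
\text{each $\rho_n$ is bounded, and $\Phi$ preserves bounded sections.}
\end{equation}

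\section{The splitting along a torsion section}\label{sec_split}

Let $A$ be any $\Ocal(M_{\Qp})$-algebra with a basis $\omega,\eta$ of $\HdR(E/A)$ in which $\omega$ is an invariant differential. Let $s$ be the formal coordinate centred at $t$ with $\omega=\dd s/(1+s)$. Define a basis $X,Y$ of $\Hcal$ by
\[
\id=Y\otimes\omega-X\otimes\eta .
\]
Then $X$ spans $F^0\Hcal$.

\begin{lem}\label{lem_lift}
Every lift $v_0\in F^0$ over an open subset of $E_A$ satisfies $\nabla v_0=Y\omega-X\eta_0$, where $\eta_0$ represents $\eta$ on that subset. There is a unique formal lift $v$ along $t$ with
\[
\nabla v=Y\omega,\qquad v(t)=\one_t,
\]
and it lies in $F^0$.
\end{lem}

\begin{proof}
Extend $v_0$ to a family of lifts $v_i\in F^0$ on an open cover. The forms $\nabla v_i$ and the differences $v_j-v_i$ make up a \v{C}ech cocycle representing $\id$. The differences are multiples of $X$. So the $Y$-components of the $\nabla v_i$ glue to a regular differential in the class of $\omega$, which must be $\omega$ itself. The $X$-component of the cocycle represents $-\eta$. This proves the first claim.

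Now choose $v_0$ on the affine scheme $U_A$, and add a constant multiple of $X$ so that $v_0(t)=\one_t$. Then $v=v_0+X\int_0^s\eta_0$ has the required properties. It is unique because two lifts with the same derivative differ by a constant section of $\Hcal$.
\end{proof}

We obtain a basis of $\Log^n$ along $t$, compatible with the transition maps:
\[
\hat\omega^{[k,l]}:=\frac{X^kY^l}{k!\,l!}\exp(v),\qquad k+l\le n.
\]
As $\xi$ takes values in $F^0\Log$, we can write
\begin{equation}\label{eq_f}
\xi=f\exp(v)\,\omega,\qquad f\in A[[s,X]].
\end{equation}
Both $v$ and $f$ commute with base change in $A$. Unless we say otherwise, we now take $A=V[1/p]$ with the basis (K2). Then $\Phi X=X$ and $\Phi Y=p^{-1}Y$.

\begin{lem}\label{lem_bounded}
The lift $v$ is fixed by $\Phi$ and is bounded.
\end{lem}

\begin{proof}
The lift $\Phi v$ has value $\one_t$ at $t$ and derivative $\Phi(Y)\,\phi^*\omega=Y\omega$. Hence $\Phi v=v$.

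Write $v=v_0+gX$ as in the previous proof, with $g=\sum_{j\ge1}g_js^j$. The sections $v_0,X,Y$ form an $R$-basis of the bounded sections of $\Log^1$, and $(g-\phi g)X=\Phi v_0-v_0$ is bounded by \eqref{eq_bounded}. After multiplying $g$ by a power of $p$ we may thus assume that $g-\phi g\in V[[s]]$. The coefficient of $s^j$ in $\phi g$ is $p^j\phi(g_j)$ plus a $\ZZ$-linear combination of the $\phi(g_i)$ with $i<j$. If these $g_i$ lie in $V$, then $g_j-p^j\phi(g_j)\in V$, which forces $g_j\in V$. By induction $g\in V[[s]]$.
\end{proof}

Thus $v,X,Y$ is also an $R$-basis of the bounded sections of $\Log^1$, and \eqref{eq_bounded} gives
\[
\rho|_{]t[}=r\exp(v)\quad\text{with}\quad r\in R[[X,Y]].
\]
Put $\partial:=(1+s)\,\partial/\partial s$, and let $\phi$ act on power series in $X$ by fixing $X$. Since $\Phi$ fixes $\exp(v)$ and $\phi^*\omega=p\omega$, equation \eqref{eq_syn} becomes
\begin{equation}\label{eq_ode}
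(\partial+Y)\,r=(1-\phi)f.
\end{equation}

\section{The Tate curve and the $p$-adic Eisenstein measure}\label{sec_measure}

Consider Kronecker's function and its $D$-variant:
\begin{align}
\Theta(z,w)&:=\frac{z}{z-1}+\frac1{w-1}-\sum_{m,n\ge1}q^{mn}\bigl(z^nw^m-z^{-n}w^{-m}\bigr),\label{eq_theta}\\
\Theta_D(z,w)&:=D^2\,\Theta(z,w)-D\,\Theta(z^D,w^{1/D}).\notag
\end{align}
We always expand around $w=1$, where the poles of the two terms of $\Theta_D$ cancel. At a cusp, $D$, $\zeta-1$ and $\zeta^D-1$ are units of $W$, so $\Theta_D(\zeta(1+s),1+T)$ lies in $\Lambda[[s,T]]$. Recall that the Amice transform $\mu\mapsto\int(1+s)^x(1+T)^y\,\dd\mu$ identifies $V$-valued measures on $\Zp^2$ with $V[[s,T]]$.

\begin{defin}
The Eisenstein measure $\mu=\muEis$ is the $V$-valued measure on $\Zp^2$ whose Amice transform has $q$-expansion $\Theta_D(\zeta(1+s),1+T)$ at every cusp.
\end{defin}

This is the $D$-variant of Katz' measure \cite[Chapter VI]{K76}. The moment $\int x^jy^k\,\dd\mu$ is $D^2G_{j,k}(\zeta)-D^{1+j-k}G_{j,k}(\zeta^D)$, with the Eisenstein series
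\[
G_{j,k}(\zeta)=\text{const}-\sum_{m,n\ge1}n^jm^k\bigl(\zeta^n-(-1)^{j+k}\zeta^{-n}\bigr)q^{mn}.
\]
We need not assume that $\mu$ exists, as this follows from the next result.

\begin{prop}\label{prop_tate}
At every cusp, the $q$-expansion of $f$ is $\Theta_D(\zeta(1+s),e^X)$.
\end{prop}

\begin{proof}
Since \eqref{eq_f} commutes with base change, the coefficients of $f$ come from regular functions on the $\Qp$-variety that classifies points of $M$ with a basis $\omega,\eta$. Fix an embedding $W[1/p]\hookrightarrow\CC$. The value of such a function on the Tate curve is the Laurent expansion of its values on the complex curves $\CC^\times/q^{\ZZ}$ for small $|q|$; see \cite[Appendix 1]{K73}. So we may work on $\CC^\times/q^{\ZZ}$, with $\omega,\eta$ as in (K2) and $z=\zeta(1+s)$. The periods of $\omega$ are $2\pi i$ and $\log q$. Hence those of $\eta$ are $0$ and $1$.

By Lemma \ref{lem_lift}, the holomorphic lifts in $F^0$ with $\nabla v=Y\omega$ are locally given by $v_0+X\int\eta_0$. The one with $v(1)=\one_0$ is therefore single-valued on $\CC^\times$ and satisfies $v(qz)=v(z)+X$. The lifts $\iota_mv(z)$ and $v(z^m)$ both have derivative $mY\omega$ and agree at $z=1$, so they are equal. It follows that
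\begin{equation}\label{eq_torsion}
v(z)=\one_z+\tfrac jmX\qquad\text{if }z^m=q^j.
\end{equation}
In particular $v(\zeta)=\one_t$, so $v$ extends the formal lift of Lemma \ref{lem_lift}.

Now \eqref{eq_f} defines $f$ on all of $\CC^\times$, as a power series in $X$ with meromorphic coefficients. It has the following two properties, the first because $\xi$ is invariant under $z\mapsto qz$, and the second by \eqref{eq_res} and \eqref{eq_torsion}.
\begin{enumerate}
\item[(i)] $e^Xf(qz)=f(z)$.
\item[(ii)] The poles of $f\,\dd z/z$ are simple and lie at the points with $z^D=q^j$, $j\in\ZZ$. The residue is $(D^2-1)e^{-jX/D}$ if $z\in q^{\ZZ}$, and $-e^{-jX/D}$ otherwise.
\end{enumerate}
These properties determine $f$. Indeed, the difference of two such series is holomorphic on $\CC^\times$, say $\sum_{n\in\ZZ}c_nz^n$ with $c_n\in\CC[[X]]$. By (i) we have $(q^ne^X-1)c_n=0$, so $c_n=0$.

Summing over $n$ in \eqref{eq_theta} gives
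\[
\Theta(z,w)=\frac1{w-1}+\sum_{m\ge0}\frac{w^mq^mz}{q^mz-1}+\sum_{m\ge1}\frac{w^{-m}}{q^{-m}z-1}.
\]
For $w=e^X$ this converges coefficientwise to a series of meromorphic functions on $\CC^\times$. Shifting $m$ by one shows that $w\,\Theta(qz,w)=\Theta(z,w)$. The form $\Theta\,\dd z/z$ has simple poles at the points $z=q^j$, with residue $w^{-j}$, and no others. Hence $\Theta_D(z,e^X)$ satisfies (i) and (ii), and so equals $f$.
\end{proof}

\begin{cor}\label{cor_measure}
The measure $\mu$ exists, and
\[
f=\int_{\Zp\times\Zp}(1+s)^xe^{yX}\,\dd\mu,\qquad
(1-\phi)f=\int_{\Zp^\times\times\Zp}(1+s)^xe^{yX}\,\dd\mu .
\]
\end{cor}

\begin{proof}
By the proposition and (K1), the series $f(s,\log(1+T))$ lies in $V[[s,T]]$. This gives $\mu$ and the first formula.

By (K1) we may check the second formula on $q$-expansions. Restricting a measure to $p\Zp\times\Zp$ averages its Amice transform over the substitutions $z\mapsto\epsilon z$ with $\epsilon^p=1$. In \eqref{eq_theta} this turns $z/(z-1)$ into $z^p/(z^p-1)$, fixes $1/(w-1)$, and keeps exactly the terms with $p\mid n$. So it has the same effect as the substitution $(q,z,w)\mapsto(q^p,z^p,w)$, which is $\phi$. The same holds for $\Theta(z^D,w^{1/D})$ because $p\nmid D$. Thus $\phi f$ is the integral over $p\Zp\times\Zp$.
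\end{proof}

\section{The syntomic polylogarithm in terms of moment functions}\label{sec_main}

\begin{thm}\label{thm_main}
Let $(\rho_n,\xi_n)_{n\ge0}$ be the compatible system of pairs representing $\pol$. For $(a,b)\neq(0,0)$ and $t=t_{a,b}$ we have
\[
\rho_n|_{]t[}(s)=\sum_{k+l\le n}(-1)^l\,l!\int_{\Zp^\times\times\Zp}y^kx^{-(l+1)}(1+s)^x\,\dd\muEis(x,y)\cdot\hat\omega^{[k,l]}.
\]
\end{thm}

The following lemma takes the place of the trace-zero condition.

\begin{lem}\label{lem_unique}
The operator $\partial+Y$ is injective on $R[[X,Y]]$.
\end{lem}

\begin{proof}
We may treat each power of $X$ separately. Suppose that $\sum_lg_lY^l\in R[[Y]]$ is killed by $\partial+Y$, and let $g_l$ be its first non-zero coefficient. Then $\partial g_l=0$, so $g_l$ is a constant $c\ne0$, and $\partial g_{l+1}=-c$. Thus $g_{l+1}=c'-c\log(1+s)$ for a constant $c'$. The coefficient of $s^{p^i}$ in this series is $\pm c/p^i$, which contradicts $g_{l+1}\in R$.
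\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put
\begin{align*}
r'&:=\int_{\Zp^\times\times\Zp}\frac{(1+s)^xe^{yX}}{x+Y}\,\dd\mu\\
&\phantom{:}=\sum_{k,l\ge0}(-1)^l\,l!\int_{\Zp^\times\times\Zp}y^kx^{-(l+1)}(1+s)^x\,\dd\mu\cdot\frac{X^kY^l}{k!\,l!}.
\end{align*}
The integrals in the second line are Amice transforms of $V$-valued measures on $\Zp$, so $r'\in R[[X,Y]]$. The operator $\partial+Y$ multiplies the integrand in the first line by $x+Y$. By Corollary \ref{cor_measure}, $r'$ therefore solves \eqref{eq_ode}. Lemma \ref{lem_unique} gives $r=r'$.
\end{proof}

\section{Comparison with the Poincar\'e bundle}\label{sec_compare}

In \cite{Syn} the forms, the basis and the measure are defined through the Poincar\'e bundle $\Po$ on $E\times_ME^\vee$. We recall these definitions and check that they give the objects used above.

Let $\Lcal$ be the completion of $\Po$ along $E\times0$. In Scheider's model of the logarithm sheaves (\cite{Sch}, \cite[\S4]{dR}), $\Log$ is the corresponding completion on the universal vector extension of $E^\vee$. In this model $\Lcal$ is $F^0\Log$, and the rigidification of $\Po$ along $0\times E^\vee$ is $\exp(\one_0)$. Over $V$, the basis of $\Hcal$ used in \cite{Syn} consists of $[u]=Y$ and $[\omega]=\pm X$. The identification with symmetric tensors is made by the comultiplication, so the character $1+T$ of $\hat E^\vee\cong\Gmf$ acts as $e^{[\omega]}$. The sign of $[\omega]$ depends on the convention for the autoduality of $E$. Changing it replaces $y$ by $-y$ and multiplies both $\hat\omega^{[k,l]}$ and its coefficient by $(-1)^k$. This does not affect the theorem, so we take $[\omega]=X$.

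An isogeny $\psi\colon E\to E'$ with \'etale dual gives an isomorphism $\iota_\psi\colon\Lcal\cong\psi^*\Lcal'$, by completing $(\id\times\psi^\vee)^*\Po\cong(\psi\times\id)^*\Po'$. On the generic fibre it extends in the same way to a horizontal isomorphism of logarithm sheaves. The objects of \cite{Syn} are the following.
\begin{enumerate}
\item[(a)] The system $L^D=(L_n^D)$ consists of absolute $1$-forms on $U$. Its relative part $l^D$ is the $D$-variant of the Kronecker section, regarded through $\iota_{[D]}$ as a section of $\Lcal\otimes\Omega^1_{E/M}(E[D])$. By the main theorem of \cite{dR}, $L^D$ represents the de Rham polylogarithm; that is, it is closed and has the residues \eqref{eq_res}.
\item[(b)] Norman's trivialization is a generator $\nu$ of $\Lcal$ over $\hat E$. On $C_i:=\hat E[p^i]$ it is the pullback of the rigidification under $\iota_\psi$ for $\psi\colon E\to E/C_i$. It is translated to $t$ by means of $\iota_{[N]}$. The basis consists of the sections $X^kY^l\exp(\nu_1)/(k!\,l!)$, where $\nu_1$ is the image of $\nu$ in $\Log^1$.
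\item[(c)] The Amice transform of the measure is the coordinate of $l^D$ with respect to $\nu\otimes\omega$, as a power series in $s$ and $T$.
\end{enumerate}

\begin{prop}\label{prop_compare}
We have $L^D=\xi$ as absolute forms, and $\nu=\exp(v)$. Consequently the basis in \textup{(b)} is $\hat\omega^{[k,l]}$ and the measure in \textup{(c)} is $\muEis$.
\end{prop}

\begin{proof}
The relative parts of $L^D$ and $\xi$ agree, since on every complex fibre their coordinates satisfy (i) and (ii) from the proof of Proposition \ref{prop_tate}. So $L^D-\xi=\lambda\otimes\kappa$, where $\kappa$ is a local generator of $\Omega^1_M$ and $\lambda$ is a section of $\Log$. As the difference is closed, $\lambda$ is horizontal along the fibres of $U$. On a complex fibre this means $\lambda=c\,e^{-Y\log z}\exp(v)$ with $c\in\CC[[X,Y]]$. This is single-valued in $z$ only if $c=0$. Hence $L^D=\xi$.

By the universal property of $\Log$ \cite[Theorem 1.3.6]{Sch}, a horizontal endomorphism fixing $\exp(\one_0)$ is the identity. So $\iota_{[N]}$ is induced by $\iota_N$, and for $\psi\colon E\to E/C_1$ the map $\iota_\psi\colon\Log\to\phi^*\Log$ is inverse to the Frobenius structure. Every $E\to E/C_i$ factors through this $\psi$, so $\iota_\psi\nu=\phi^*\nu$ by the definition of $\nu$. Thus $\Phi\nu=\nu$. After translation to $t$, the section $\nu$ is still fixed by $\Phi$, and its value at $t$ is $\exp(\one_t)$. Hence $\nu=(1+g)\exp(v)$ with $g\in sV[1/p][[s,X]]$ and $\phi g=g$. If $g\ne0$, its lowest term $g_js^j$ satisfies $g_j=p^j\phi(g_j)$ with $j\ge1$, which forces $g_j=0$. So $\nu=\exp(v)$ and $\nu_1=v$.

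The series in (c) is therefore $f(s,\log(1+T))$, which is the Amice transform of $\muEis$ by Corollary \ref{cor_measure}.
\end{proof}

\end{document}
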